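# Power-law growth of deviation vectors and the production of Tsallis entropy in the weakly chaotic standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 'metastable' production of Tsallis q-entropy by weakly chaotic orbits has been attributed to a mixture of linear and exponential growth of deviation vectors, which only resembles a power law. We prove that the standard map has true power laws at every sufficiently small value of its parameter. For each large $p$ there are separatrix layers, with arbitrarily long Lyapunov times, in which the mean logarithm of the deviation is $p\ln t+O(1)$ up to the Lyapunov time. On a limiting invariant circle this law holds for all times. Likewise, each index $q$ close to 1 gives linear growth of the mean q-entropy, up to constant factors, in suitable layers. There the Average Power Law Exponent (APLE) is asymptotically half of the value given by the rule $p=1/(1-q)$. We also find invariant circles on which the mean APLE diverges.

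## 1. Introduction

The q-entropy [1] was proposed in [2] as the entropy that grows linearly in time when nearby orbits separate as a power of time. The best understood example is the Feigenbaum attractor, where power laws follow from self-similarity [3,4], with exponents that depend on how one averages [5]. For the standard map, long transients with a constant rate of q-entropy production were observed numerically in [6,7] and were called 'metastable states'.

Lukes-Gerakopoulos, Voglis and Efthymiopoulos [8] studied these states through the variational equations. A heuristic model of a thin separatrix layer, with constant coefficients, gave them the law $\xi(t)\approx at+e^{\lambda t}$ for the length of a deviation vector. The APLE, essentially $\ln\xi/\ln t$, then has a plateau at some $p>1$, ending at $t\approx1/\lambda$. They assigned to the layer the index $q=1-1/p$, with $p$ averaged over the layer. As they point out, this is not a true power law. The logarithmic slope of $\xi$ remains close to 1, and the excess $p-1$ comes from the large prefactor $a$.

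Other work on conservative systems also finds linear growth. The numerical value for the triangle map is $q=0$ [9], and a later study of the standard map at $K=0.2$ reports the same value for a large set of cells, with some exceptions [10]. Perturbation theory describes the growth along KAM tori and regular resonant orbits [11]. We know of no earlier proof of a growth exponent $1<p<\infty$, or of an entropic index $0<q<1$, in the nearly integrable standard map.

Our results, stated precisely in subsection 2.1, hold for every sufficiently small $K>0$. They are the following.

a) Every large $p$ is the exponent of a true power law in a sequence of separatrix layers. The law lasts up to the Lyapunov time of the layer, and so over arbitrarily many decades.

b) Every $q$ close to 1 is the entropic index of such a sequence of layers.

c) In the latter layers the mean APLE is close to $1/(2(1-q))$, so the rule $q=1-1/p$ fails.

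d) The mean APLE can tend to infinity on an invariant circle, where the Lyapunov exponent is zero.

The proof starts from Chirikov's observation that the motion near a separatrix is locally described by another standard map [12]. One step of this reduction underlies the estimates of the width of chaotic layers in [13,14]. Iterating from resonance to resonance is the renormalization idea of Escande and Doveil [15] and MacKay [16], whose golden mean fixed point was established with a computer by Arioli and Koch [17]. Our limiting circles are critical circles in the sense of that theory. We iterate the reduction with uniform estimates, solve the variational equations through all its levels, and use the choice of resonance at each level to set the exponent.

Section 2 states the theorem and constructs one step of the reduction. Section 3 applies it to the deviation vectors of the standard map. Section 4 contains the conclusions.

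## 2. Theoretical considerations

### 2.1 Deviation vectors, the APLE and the q-entropy

We write the standard map $f$ as
$$\bar y=y+K\sin x,\qquad \bar x=x+\bar y,\qquad K=K(h)=4\sinh^2(h/2).$$
The origin has multipliers $e^{\pm h}$. The map preserves $\Omega=dx\wedge dy$ and commutes with $T(x,y)=(x+2\pi,y)$, so it acts on the cylinder. Following [8], we put
$$\xi(z,t)=\|Df^t(z)\|,\qquad p(z,t)=\frac{\ln\xi(z,t)}{\ln t},\qquad S_q(z,t)=\frac{\xi(z,t)^{1-q}-1}{1-q}.$$
This entropy corresponds to box counting with small cells. At time $t$ the image of a small cell around $z$ meets $O(\xi)$ cells and puts a fraction $P_i=O(1/\xi)$ of its area in each. Hence $\sum P_i^q$ is comparable to $\xi^{1-q}$.

A *hierarchy* consists of an invariant circle $\mathcal G$ with irrational rotation number, integers $Q_m\to\infty$, and closed invariant annuli $\mathcal A_m\supset\mathcal G$ of positive area. Each $\mathcal A_m$ contains a hyperbolic orbit of period $Q_m$ and the whole of its separatrices, which intersect transversally.

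We write $\langle\cdot\rangle$ for the average over an arbitrary invariant probability measure $\nu$ on $\mathcal A_m$. Examples are normalized area and measures carried by chaotic orbits. The unique invariant measure on $\mathcal G$ is allowed for every $m$, so for it the restriction $t\le Q_m$ below disappears.

**Theorem.** There are absolute constants $K_0>0$, $p_0$ and $q_0<1$ such that the following holds for every $0<K\le K_0$. The positive constants $c,C,t_1$ below do not depend on $m$, $\nu$ or $t$.

a) For every $p\ge p_0$ there is a hierarchy such that, for $2\le t\le Q_m$ and $0<\epsilon\le1$,
$$|\langle\ln\xi(t)\rangle-p\ln t|\le C,\qquad \nu\{z:|p(z,t)-p|>\epsilon\}\le Ct^{-c\epsilon^2}.\tag{1}$$
The time average of the APLE tends to $p$ at almost every point of $\mathcal G$, with respect to its invariant measure.

b) For every $q\in[q_0,1)$ there is a hierarchy such that, for $t_1\le t\le Q_m$,
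$$ct\le\frac1t\sum_{\tau=1}^t\langle S_q(\tau)\rangle\le Ct.\tag{2}$$
No other index below 1 has this property on that hierarchy.

c) On the hierarchy of b), for $t_1\le t\le Q_m$,
$$\langle p(t)\rangle=\frac{1+O(|\ln(1-q)|^{-1/2})}{2(1-q)},\tag{3}$$
with an absolute implied constant.

d) For every $\gamma>1$ there is an invariant circle on which $\langle\ln\xi(t)\rangle=(\ln t)^{\gamma+o(1)}$ as $t\to\infty$.

In a) and b) there are uncountably many choices of $\mathcal G$, and $Q_m$ is the Lyapunov time of the layer. That is, all Lyapunov exponents in $\mathcal A_m$ are at most $C/Q_m$, and $\mathcal A_m$ contains a horseshoe whose positive exponents are at least $c/Q_m$.

We use two published results.

**(M)** (Moser [18]; see also [19].) Let a real holomorphic area preserving map of a bidisc fix its centre, with linear part $\mathrm{diag}(\mu,1/\mu)$, $2\le\mu\le8$. Then a real holomorphic area preserving change of variables, tangent to the identity, brings it to the form $(u_+,u_-)\mapsto(u_+U,u_-/U)$, with $U=U(u_+u_-)$. The majorant proof gives a radius of convergence and bounds that depend only on the size of the bidisc and on a bound for the map.

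**(G)** (Lazutkin's formula, proved by Gelfreich [20].) Parametrize the separatrices of $f$ so that $\Gamma^{u,s}(t+1)=f(\Gamma^{u,s}(t))$. At their first intersection on the line $x=\pi$,
$$|\Omega(\dot\Gamma^s,\dot\Gamma^u)|=(4\pi\omega_0+o(1))\,e^{-\pi^2/h}\qquad(h\to0).$$
The constant $\omega_0\approx1118.8$ is nonzero [21,22].

Until further notice, $C$ and the constants implied by $O$ and $\asymp$ are absolute, and $h\le\bar h$ for a small absolute $\bar h$. The symbol $\tilde O$ allows an additional fixed power of $1/h$. We set
$$Y=\frac{\pi}{2h},\qquad\varepsilon=e^{-2\pi Y}=e^{-\pi^2/h}.$$

### 2.2 The separatrices of maps close to the standard map

The reduction leads to the maps $f_{h,\eta}$ given by
$$\bar y=y+K(h)\sin x,\qquad\bar x=x+\eta^{-1}\ln(1+\eta\bar y),$$
with $f_{h,0}=f$. Let $\mathcal C(h)$ be the class of real holomorphic maps $F$ on $\{|\mathrm{Im}\,x|<2\ln(1/h),\ |y|<1\}$ such that:

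- $F$ commutes with $T$ and is exact, i.e. $F^*(y\,dx)-y\,dx=d\mathcal S$ with $\mathcal S\circ T=\mathcal S$;
- $F$ fixes the origin, with multipliers $e^{\pm h}$;
- $|F-f_{h,\eta}|\le e^{-1/\sqrt h}$ for some real $\eta$ with $|\eta|\le h$.

The class contains $f$ and is preserved by conjugation with $z\mapsto-z$. Let $x_0(t)=4\arctan e^{ht}$ be the pendulum separatrix, which is singular at $t=\pm iY$.

**Lemma 1.** Let $R$ be large, let $h$ be small depending on $R$, and let $F\in\mathcal C(h)$. In the strip $|\mathrm{Im}\,t|\le Y-R$ the equation $\Gamma(t+1)=F(\Gamma(t))$ has real holomorphic solutions $\Gamma^u$, for $\mathrm{Re}\,t\le5$, and $\Gamma^s$, for $\mathrm{Re}\,t\ge-5$, with $x^u\sim4e^{ht}$ at $-\infty$ and $2\pi-x^s\sim4e^{-ht}$ at $+\infty$. They lie in the convex set
$$|y|\le C/R,\qquad h^2e^{|\mathrm{Im}\,x|}\le C/R^2.\tag{4}$$
They differ by $O(\sqrt h)$ from the corresponding solutions for $f$, and $x^{u,s}=x_0+O(h^{3/2})$ on $[-5,5]$.

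*Proof.* Use $v=x(t)-x(t-1)$ in place of $y$; the two differ by $O(h)$. With $\delta^2$ the central second difference, the orbits satisfy
$$\delta^2x=K\sin x+g(x,v),\qquad g=\eta^{-1}\ln(1+\eta e^{-\eta v}K\sin x)-K\sin x+g_1.$$
The remainder $g_1$ and its derivatives are smaller than any power of $h$. It vanishes to second order at the origin, because the multipliers determine the linear part of this equation. The substitution $x(t)\mapsto2\pi-x(-t)$ gives an equation of the same form, so it suffices to treat $\Gamma^u$.

Put $\sigma=1/\cosh ht$, $\zeta=h|\sigma|$ and $\varrho=h+\zeta\le C/R$. For $\mathrm{Re}\,t\ge-1/h$, both $\zeta$ and $\varrho$ are comparable to the inverse distance from $t$ to $\{\pm iY\}$. Further left, $\varrho\asymp h$ and $\zeta\asymp he^{h\,\mathrm{Re}\,t}$. Therefore, for fixed $a>0$ and $b>1-a$,
$$\sum_{j\ge0}(\zeta^a\varrho^b)(t-j)\le C(\zeta^a\varrho^{b-1})(t),\tag{5}$$
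and likewise for integrals along horizontal half-lines.

We have $\dot x_0=2h\sigma$, $\sin(x_0/2)=\sigma$ and
$$V:=\frac{\delta^2\sigma}{\sigma}=\frac{2\cosh h}{1+\sigma^2\sinh^2h}-2=K\cos x_0+O(\zeta^2\varrho^2).$$
The residual $r=\delta^2x_0-K\sin x_0$ has derivative $2h\sigma(V-K\cos x_0)$, so $r=O(\zeta^3\varrho)$. For $x=x_0+u$ the equation becomes
$$\delta^2u-Vu=-r+[K\sin(x_0+u)-K\sin x_0-Vu]+g.\tag{6}$$
A right inverse of $\delta^2-V$ is
$$\phi\mapsto\sigma(t)\sum_{i\ge0}\frac1{\sigma(t-i)\sigma(t-i-1)}\sum_{j>i}(\sigma\phi)(t-j).$$
Applying (5) twice shows that it is bounded from the norm $\sup|\phi|\zeta^{-2}\varrho^{-3/2}$ to the norm $\sup|u|\zeta^{-2}\varrho^{1/2}$.

On the unit ball of the latter norm,
$$|v|\le C\zeta,\qquad K|\sin x|\le C\zeta\varrho,\qquad Ke^{|\mathrm{Im}\,x|}\le C\varrho^2.$$
Hence $g=O(h\zeta^2\varrho)$, and its first derivatives are $O(h\varrho^2)$. In these norms, the terms on the right of (6) are bounded as follows:

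- $r$ has norm $O(R^{-1/2})$;
- the bracket vanishes at $u=0$ and has Lipschitz constant $O(R^{-3/2})$;
- $g$ has norm $O(\sqrt h)$ and Lipschitz constant $O(h)$.

Thus (6) defines a contraction of the unit ball. Its fixed point moves by $O(\sqrt h)$ when $g$ is replaced by zero. All the assertions follow. ∎

### 2.3 The splitting of the separatrices

We now extend (G) to the class $\mathcal C(h)$. The Fourier argument in normal form coordinates is that of Fontich and Simó [19], and the function $w$ below goes back to Lazutkin [22]. Related formulas for generalized standard maps are given in [23].

In the variables $(x,y/h)$, the map $F$ equals the time $h$ map of the pendulum up to $O(h^2)$ on bounded complex sets. So (M) applies uniformly to $F^{\lceil1/h\rceil}$. Since $F$ commutes with this iterate, it is brought to normal form too. We obtain a chart $\Xi$ on a bidisc of fixed size, uniformly bounded in the variables $(x,y/h)$, in which $F$ reads
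$$u_\pm\mapsto e^{\pm h\Lambda(I)}u_\pm,\qquad I=u_+u_-,\qquad\Lambda=1+O(I).$$
We scale it so that $x=4(u_+-u_-)+O(|u|^2)$. Then $\Xi^*\Omega=C_1h\,du_+\wedge du_-$, with $C_1=32+O(h)$. Put $E=C_1\int_0^I\Lambda$ and
$$\Phi^u(t,E)=\Xi(e^{h\Lambda t},Ie^{-h\Lambda t}),\qquad\Phi^s(t,E)=T\,\Xi(Ie^{h\Lambda t},e^{-h\Lambda t}).$$
Both maps satisfy $F\Phi(t,E)=\Phi(t+1,E)$ and $\Phi^*\Omega=h^2dt\wedge dE$. At $E=0$ they are the solutions of Lemma 1, since they have the same asymptotics. For $E$ near the positive axis,
$$\Phi^s(t,E)=T\Phi^u(t-P(E),E),\qquad P(E)=\frac{\ln(1/I)}{h\Lambda}=\frac1h\ln\frac{C_1}E+\tilde O(|E\ln E|).\tag{7}$$

Fix $A\ge2$ so large that $|u_\pm|\le e^{1-A}$ lies in the chart, with $\partial x/\partial u_\pm$ within $1/10$ of $\pm4$ there. By iteration and comparison with the pendulum flow, $\Phi^{u,s}$ extend to $|\mathrm{Re}\,ht|\le A+1$, $|\mathrm{Im}\,ht|\le2\pi/5$, with $E$ in a fixed small disc. As maps from $(ht,E)$ to $(x,y/h)$ they are bounded and have Jacobian 1. At $E=0$ both tend to the pendulum separatrix as $h\to0$.

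Local inversion therefore defines, for $|\mathrm{Im}\,ht|\le3\pi/8$ and $E$ in a smaller fixed disc,
$$G=(\Phi^s)^{-1}\Phi^u:\ (t,E)\mapsto(t+\chi(t,E),\,E+\psi(t,E)).$$
The functions $h\chi$ and $\psi$ are bounded, and they have period 1 in $t$.

**Lemma 2.** For $|\mathrm{Im}\,t|\le\ln(1/h)$ and $|E|\le\varepsilon^{3/4}$,
$$\chi=\chi_*+\tilde O(\varepsilon^{3/4}),\qquad\psi=a\sin2\pi(t-t_*)+\tilde O(\varepsilon^{3/2}),\tag{8}$$
with real constants $\chi_*=O(\sqrt h)$, $t_*\in[0,1)$ and $a\asymp h^{-2}\varepsilon$. In particular the separatrices of $F$ intersect transversally.

*Proof.* **The form of (8).** Write $(\Phi^{u,s})^*(y\,dx)-h^2E\,dt=dW^{u,s}$. For each chart, $W(t+1,E)-W(t,E)-\mathcal S\circ\Phi$ is constant. Letting $t\to\mp\infty$ along $E=0$ shows that both constants equal $-\mathcal S(0,0)$. So $W^u-W^s\circ G$ is periodic, which means that $G$ is exact:
$$\int_0^1\psi\,(1+\partial_t\chi)\,dt=0.\tag{9}$$
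By the width of the strip, the Fourier coefficients of $h\chi$ and $\psi$ of order $j\ne0$ are $O(\varepsilon^{3|j|/4})$. By (9) the mean of $\psi$ is then $\tilde O(\varepsilon^{3/2})$. With Cauchy estimates in $E$, this gives (8) for some $a\ge0$.

By (9) again, $\psi(t_0,0)=0$ for some $t_0\in[0,1]$. Take $\chi_*=\chi(t_0,0)$, so that $\Gamma^u(t_0)=\Gamma^s(t_0+\chi_*)$. The function $x^s$ increases on $|ht|\le A$, and $\dot x_0\asymp h$ on $[-5,5]$. Hence Lemma 1 gives $\chi_*=O(\sqrt h)$.

**A preliminary bound.** Let $\Delta(t)=\Gamma^u(t)-\Gamma^s(t+\chi_*)$, measured in the norm $|x|+R|y|$. In this norm $DF-\mathrm{Id}=O(1/R)$ on the set (4), so
$$|\Delta(t+1)-\Delta(t)|\le(C/R)|\Delta(t)|.$$
Let $N$ be the maximum of $|\Delta|e^{-3\pi|\mathrm{Im}\,t|/2}$ over $|\mathrm{Re}\,t|\le2$, $|\mathrm{Im}\,t|\le Y-R$. Over $|\mathrm{Re}\,t|\le3$ the maximum is then at most $2N$.

A holomorphic function of period 1, bounded by 1 in $|\mathrm{Im}\,t|<\ell$ with $\ell\ge1$, has derivative $O(e^{-2\pi\ell})$ on the real axis. By Montel's theorem, the same bound with a doubled constant holds on $[-2,2]$ for functions $\phi$ bounded by 1 on the rectangle $|\mathrm{Re}\,t|<3$, $|\mathrm{Im}\,t|<\ell$, provided $|\phi(t+1)-\phi(t)|$ is small enough in terms of $\ell$. Apply this to vertical translates of $\Delta$. For $R$ large in terms of $\ell$ we get
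$$|\dot\Delta(t)|\le Ce^{-\pi\ell/2}Ne^{3\pi|\mathrm{Im}\,t|/2}\qquad(|\mathrm{Re}\,t|\le2,\ |\mathrm{Im}\,t|\le Y-R-\ell).$$

Fix $\ell$ with $Ce^{-\pi\ell/2}\le1/10$, and then fix $R$. Integrate from the zero $t_0$ of $\Delta$, first horizontally and then vertically. This bounds the weighted modulus by $N/2$ in the last region. So the maximum is attained within distance $\ell$ of the upper or lower edge, where $\Delta$ is bounded. Consequently
$$|\Delta(t)|\le Ce^{-3\pi(Y-|\mathrm{Im}\,t|)/2}.\tag{10}$$

**The amplitude.** Put
$$w(t)=\Omega(\dot\Gamma^s(t+\chi_*),\Delta(t)),\qquad\Theta_F(y)=\varepsilon^{-1}\int_{iy}^{iy+1}w(t)e^{2\pi it}dt.$$
Since $F$ preserves $\Omega$, we have $w(t+1)-w(t)=O(|\Delta(t)|^2)$. Cauchy's theorem and (10) give, for $R+1\le d\le Y$,
$$\Theta_F(Y-d)-\Theta_F(0)=O(e^{-\pi d}).$$
On the other hand, Lemma 1 and $\chi_*=O(\sqrt h)$ give
$$\Theta_F(Y-d)-\Theta_f(Y-d)=O(e^{2\pi d}\sqrt h).$$
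Choosing $e^{3\pi d}=h^{-1/2}$ yields $\Theta_F(0)-\Theta_f(0)=O(h^{1/6})$.

For real $t$, Taylor's formula applied to $\Gamma^u=\Phi^s(t+\chi,\psi)$ gives $w=h^2\psi(t,0)+\tilde O(\varepsilon^{3/2})$. Thus $|\Theta_F(0)|=h^2a/(2\varepsilon)+o(1)$. At a zero of $\psi(\cdot,0)$ we also have $\Omega(\dot\Gamma^s,\dot\Gamma^u)=h^2\partial_t\psi$. For $F=f$, formulas (8) and (G) therefore give $h^2a/(2\varepsilon)\to\omega_0$. The same limit then holds uniformly on $\mathcal C(h)$. ∎

### 2.4 From one resonance to the next

If the derivative of a map sends $(1,\alpha)$ to $\beta\cdot(1,\bar\alpha)$, we call $\beta$ the *stretch* and $\bar\alpha$ the new *slope*.

**Lemma 3.** Let $F\in\mathcal C(h)$ and choose a target $\hat h\in[h/2,\bar h/2]$. For at least two integers $n$, which satisfy
$$nh=\pi^2/h+O(\ln(1/h)),\tag{11}$$
there are $h'\in[\hat h,(1+2h)\hat h]$, a map $F'\in\mathcal C(h')$ and a real analytic map
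$$\Psi:\ \Sigma=[-10\pi,\,2\pi n+10\pi]\times[-\tfrac18,\tfrac18]\to[0,4\pi]\times[-Ch,Ch]$$
with the following properties. The Jacobian of $\Psi$ is a positive constant comparable to $h^3e^{-nh}$. Wherever both sides are defined,
$$\Psi T=F\Psi,\qquad\Psi=T\Psi F'T^{-n}.\tag{12}$$
At complex points within $1/100$ of $\Sigma$, and for complex slopes $|\alpha|\le1/4$,
$$|\bar\alpha|\le Ch,\qquad|\beta|\asymp h\exp\big(-h\,\mathrm{dist}(x/2\pi,\{0,n\})\big).\tag{13}$$
For real arguments $\beta>0$.

*Proof.* Write $\bar E=E+\psi(t,E)$. Following an orbit through $G$ and then through (7) gives
$$\Phi^u(t,E)=T\Phi^u(t+\chi-P(\bar E),\bar E).\tag{14}$$
Hence $T^{-1}F^n$ reads $(t,E)\mapsto(t+\chi+n-P(\bar E),\bar E)$ in the chart $\Phi^u$. This map is exact and commutes with $t\mapsto t+1$. Let $F'$ be this map in the variables $(x,y)$ defined by
$$t=t_*+\frac x{2\pi},\qquad E=E_n(1+\eta'y),\qquad\eta'=\frac h{2\pi},\qquad E_n=C_1e^{-h(n+\chi_*)},$$
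and let $\Psi(x,y)=\Phi^u(t,E)$. This gives (12) and the Jacobian.

Define $h'$ by $K(h')=a/(\eta'E_n)$. Increasing $n$ by one multiplies $K(h')$ by $e^h$, and $h'$ by about $e^{h/2}$. So at least two values of $n$ put $h'/\hat h$ in $[1+h/4,1+7h/4]$. For these, Lemma 2 gives (11) and $\varepsilon\le E_n=\tilde O(\varepsilon)$. By (7) and (8),
$$F'=f_{h',\eta'}+\tilde O(\varepsilon^{1/2})\qquad\text{for }|\mathrm{Im}\,x|\le2\ln(1/h')+1,\ |y|\le2.$$
So $F'$ has a fixed point within $\tilde O(\varepsilon^{1/2})$ of the origin, with multipliers within $\tilde O(\varepsilon^{1/2})$ of $e^{\pm h'}$. Move the origin to this point and adjust $h'$ to match the multipliers. The error remains $\tilde O(\varepsilon^{1/2})<e^{-1/\sqrt{h'}}$, and $\eta'\le h'$. Thus $F'\in\mathcal C(h')$.

To prove (13), first allow $|\alpha|\le1/2$ and $|y|\le1/2$. In the range $-n+A/h-2\le\mathrm{Re}\,t\le-A/h$, the map $\Psi$ is given by the chart $\Xi$. There $u_\pm$ have arguments $O(h)$, with $|u_+|\asymp e^{h\,\mathrm{Re}\,t}$ and $|u_-|\asymp e^{-h(n+\mathrm{Re}\,t)}$. The vector $(1,\alpha)$ produces
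$$\delta u_+=\frac h{2\pi}u_+(1+O(h)),\qquad\delta u_-=-\frac h{2\pi}u_-(1-\alpha+O(h)).$$
By the choice of $A$, the two contributions to $\beta$ have positive real parts comparable to their moduli. So $|\beta|\asymp h(|u_+|+|u_-|)$, and the vertical component of the image is $O(h|\beta|)$.

In the range $|\mathrm{Re}\,t|\le A/h$, the variation of $E$ contributes only $\tilde O(\varepsilon)$. The variation of $t$ gives a vector close to $1/2\pi$ times the pendulum velocity. So $|\beta|\asymp h$ and $\bar\alpha=O(h)$.

Finally, (14) reduces the range $A/h\le\mathrm{Re}\,t\le n+10$ to the previous two. Indeed $DF'$ is within $O(\bar h)$ of the shear $(1,\alpha)\mapsto(1+\alpha,\alpha)$, so it sends $|\alpha|\le1/4$ into $|\alpha|\le1/2$ with stretch comparable to 1.

In all three ranges the second component of $\Psi$ is $O(h)$. The first increases along $\Sigma$ from about $\pi$ to about $3\pi$. ∎

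## 3. Application to the standard map

### 3.1 A hierarchy of separatrix layers

Let $K_0=K(\bar h)$ and $F_0=f\in\mathcal C(h_1)$. Apply Lemma 3 repeatedly, with targets to be chosen later. Step $k$ starts from $F_{k-1}\in\mathcal C(h_k)$ and produces $n_k$, $\Psi_k$ and $F_k\in\mathcal C(h_{k+1})$. Set
$$\Pi_k=\Psi_1\circ\dots\circ\Psi_k,\qquad J_k=\det D\Pi_k,\qquad Q_k=n_kQ_{k-1}-Q_{k-2},$$
with $Q_0=J_0=1$ and $Q_{-1}=0$. Induction with (12) gives, on the cylinder,
$$\Pi_kT=f^{Q_{k-1}}\Pi_k,\qquad\Pi_kF_k=f^{Q_k}\Pi_k.\tag{15}$$

Consider a subset of the strip $|y|\le1/100$ that is invariant under $F_k$ and $T$. Each of its orbits under $F_kT^{-n_k}$ meets $\Sigma$. So $\Psi_k$ extends uniquely along this set, with (12) preserved. The image lies in the same strip and is invariant under $F_{k-1}$ and $T$.

Suppose also that the set lies on a graph with Lipschitz constant $1/8$. Then $F_k$ preserves its horizontal order. Any two of its points at horizontal distance at most $2\pi$ can therefore be moved into $\Sigma$ together, and (13) can be integrated along the chord joining them. It follows that $\Psi_k$ preserves the order, that the image lies on a graph of the same kind, and that the largest horizontal gap is at least halved.

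Start at level $m$ with the fixed points $T^j(0,0)$, $j\in\mathbb Z$, and map them down to level $k$. The result is an invariant subset of a Lipschitz graph, with gaps at most $2\pi\,2^{k-m}$. Let $m\to\infty$ along a diagonal subsequence. We obtain $F_k$-invariant graphs $\mathcal G_k$ with $\Psi_k(\mathcal G_k)=\mathcal G_{k-1}$, and we put $\mathcal G=\mathcal G_0$.

By (12), the rotation numbers satisfy $\rho_{k-1}=1/(n_k-\rho_k)$, so they lie in $(0,1)$. If $\rho_0$ were rational, their denominators would decrease indefinitely. Hence $\rho_0$ is irrational. It determines the sequence $(n_k)$, since $n_k=\lceil1/\rho_{k-1}\rceil$.

Apply the same construction to the conjugate of $F_m$ by $z\mapsto-z$. This gives an $F_m$-invariant graph with negative rotation number. By the twist property, the origin lies strictly between this graph and $\mathcal G_m$. The closed band between the two graphs is invariant, so it contains the separatrices of the origin.

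Let $\mathcal A_m$ be the image of this band under $\Pi_m$. Each $\Psi_k$ is an orientation preserving local diffeomorphism that maps the two boundary graphs increasingly onto graphs. Counting preimages by degree, it maps the band between them onto the band between their images. So $\mathcal A_m$ is an invariant annulus containing $\mathcal G$.

The point $\Pi_m(0,0)$ has period $Q_m$ and Lyapunov exponent $h_{m+1}/Q_m$. By Lemma 2 its orbit has transversal homoclinic points. The Smale–Birkhoff theorem, with long passages near the periodic orbit, gives a horseshoe in $\mathcal A_m$ with exponents at least $h_{m+1}/(2Q_m)$.

Let $B_0=\{|x|\le\pi,\ |y|\le1/100\}$ and $1\le k\le m$. At level $k$, a point of the band in $B_0$ is returned to $B_0$ by one of the maps $T^jF_k$, $|j|\le1$, and similarly backwards. By (15), every orbit in $\mathcal A_m$ therefore visits $\Pi_k(B_0)$, in the past and in the future, at intervals $Q_k+jQ_{k-1}\in[Q_k/2,2Q_k]$. Taking $k=m$ and using $\|DF_m\|\le2$, we see that all Lyapunov exponents in $\mathcal A_m$ are $O(1/Q_m)$.

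### 3.2 The solutions of the variational equations

Let $B=[-4\pi,4\pi]\times[-1/8,1/8]$. For $0\le d\le n_k$, the map $\Psi_{k,d}=\Psi_kT^d$ sends $B$ into itself. Let it act on pairs (point, slope) in $B\times[-1/8,1/8]$. By (13) and Cauchy estimates, this action has Lipschitz constant $Ch_k\le1/2$, and $\ln\beta$ has Lipschitz constant $C$. Summing a geometric series gives *bounded distortion*: the stretch of any composition of these maps varies by at most an absolute factor over all points and slopes.

For $0\le s<Q_k+Q_{k-1}$, successive division by $Q_{k-1},\dots,Q_0$ gives $s=\sum_{i=1}^kd_iQ_{i-1}$ with $0\le d_i\le n_i$. By (12) and (15),
$$f^s\Pi_k=\Psi_{1,d_1}\circ\dots\circ\Psi_{k,d_k}\quad\text{on }B.$$
For $0\le s<Q_k$, let $b_k(s)$ be the stretch of this map at the origin with slope zero. Extend $b_k$ with period $Q_k$, and put $b_0=1$.

Five iterations of $F_k$ keep $B_0\times[-1/100,1/100]$ inside $B\times[-1/8,1/8]$, with stretch comparable to 1. Hence on the smaller set
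$$\text{stretch of }f^s\Pi_k\asymp b_k(s)\qquad(0\le s\le5Q_k).\tag{16}$$
If $0\le s=dQ_{k-1}+r<Q_k+Q_{k-1}$ with $0\le r<Q_{k-1}$, then (13) and bounded distortion give
$$b_k(s)\asymp\beta_k(d)\,b_{k-1}(r),\qquad\beta_k(d)=h_ke^{-h_k\min(d,\,n_k-d)}.\tag{17}$$

**Lemma 4.** Let $z\in\mathcal A_m$ and $1\le k\le m$. There is an integer $s$ such that, for $0\le j<Q_k$ and $Q_{k-1}\le t\le Q_k$,
$$\ln\xi(f^jz,t)=\ln\frac{b_k(s+j)\,b_k(s+j+t)}{J_k}+O(1/h_k).\tag{18}$$

*Proof.* A solution of the variational equations of $f$ has the form $(X_i,X_i-X_{i-1})$. For two solutions, $\Omega_0=X_i\tilde X_{i+1}-X_{i+1}\tilde X_i$ is their constant symplectic product. So, if all $X_i>0$,
$$\frac{\tilde X_t}{X_t}-\frac{\tilde X_0}{X_0}=\Omega_0\sum_{i=0}^{t-1}\frac1{X_iX_{i+1}}.\tag{19}$$
The solutions $X$ used below have slopes at most $1/8$, so $X_{i+1}\asymp X_i$.

First take the images under $D\Pi_k(0,0)$ of the stable and unstable eigenvectors of $DF_k(0,0)$, whose slopes are close to $\mp h_{k+1}$. Here $\Omega_0\asymp h_{k+1}J_k$. For $t=Q_k$, the left side of (19) is $(e^{2h_{k+1}}-1)\tilde X_0/X_0\asymp h_{k+1}$. By (16),
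$$\sum_{s=0}^{Q_k-1}b_k(s)^{-2}\asymp J_k^{-1}.\tag{20}$$
This also holds for $k=0$.

Now write $z=f^s\Pi_k(z')$ with $z'\in B_0$ and $0\le s\le2Q_k$, as subsection 3.1 allows. Transport the horizontal vector at $z'$ along the orbit. This gives a solution starting at $f^jz$ with $X_i\asymp b_k(s+j+i)$. Let $\tilde X$ start from the vertical vector $(0,1)$ at $f^jz$. By (19),
$$\tilde X_t=X_0X_t\sum_{i<t}\frac1{X_iX_{i+1}}.$$
All terms are positive, so $X_t/X_0$ and $\tilde X_{t-1}$ are at most $C\tilde X_t$. The two initial directions are uniformly transversal. Hence $\xi(f^jz,t)\asymp\tilde X_t$.

By (20), the last sum is at most $C/J_k$. It contains $Q_{k-1}$ consecutive terms, so by (17) and (20) it is at least $1/(CJ_{k-1})$. Since $\ln(J_{k-1}/J_k)=O(1/h_k)$, (18) follows. ∎

As $j$ runs from $0$ to $Q_k-1$, the index $s+j$ runs through all residues modulo $Q_k$. By the invariance of $\nu$, the distribution of $\ln\xi(t)$ is therefore that of
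$$\ln b_k(s)+\ln b_k(s+t)-\ln J_k,\qquad s\text{ uniform modulo }Q_k,\tag{21}$$
up to a displacement $O(1/h_k)$. The expression (21) depends neither on $\nu$ nor on $m$.

### 3.3 The time evolution of the APLE and the entropic index

Call $[0,Q_k)$ the long interval of level $k$, and $[0,Q_k-Q_{k-1})$ the short one. Let $\ell_k$ and $\ell_k'$ be the means of $\ln b_k$ over them. They split into $n_k-1$ and $n_k-2$ long intervals of level $k-1$, respectively, followed by one short interval. By (17), each of $\ell_k,\ell_k'$ has the form
$$(1-\vartheta)\ell_{k-1}+\vartheta\ell_{k-1}'+\ln h_k-n_kh_k/4+O(1),\qquad0\le\vartheta\le1/4.$$
Induction gives $\ell_k-\ell_k'=O(1)$. Put $L_k=2\ell_k-\ln J_k$. By (21),
$$\langle\ln\xi(t)\rangle=L_k+O(1/h_k)\qquad(Q_{k-1}\le t\le Q_k,\ k\le m).\tag{22}$$
By (11) and the Jacobian in Lemma 3,
$$L_k-L_{k-1}=\frac{\pi^2}{2h_k}+O\Big(\ln\frac1{h_k}\Big),\qquad\ln\frac{Q_k}{Q_{k-1}}=2\ln\frac1{h_k}+O(1).\tag{23}$$

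For $\theta=1-q\in(0,1)$, let $\mu_k$ be the mean of $b_k^\theta$ over a period, and put $M_k=\ln(\mu_k^2J_k^{-\theta})$. Summing (17) gives $\mu_k/\mu_{k-1}\asymp h_k^\theta/(1+\theta n_kh_k)$. Therefore
$$M_k-M_{k-1}=\theta n_kh_k+\theta\ln\frac1{h_k}-2\ln(1+\theta n_kh_k)+O(1).\tag{24}$$

By (23), a level with parameter $h$ contributes an exponent close to
$$p_*(h)=\frac{\pi^2}{4h\ln(1/h)}.$$
We now choose the targets. Bounds that are uniform in $k$ or $t$ may from here on depend on $K$ and on $p$, $q$ or $\gamma$. The constants in (23) and (24) remain absolute.

**Proof of a).** Let $h_*$ be the small solution of $p_*(h_*)=p$, and put $\kappa=(\ln(1/h_*))^{-1/2}$. Finitely many steps with targets $\max(h_*,h_k/2)$ bring $h_k$ to $h_*(1+O(h_*))$. From then on we use only the two targets $h_*(1\pm\kappa)$, both of which are admissible.

Let $D_k=L_k-p\ln Q_k$. By (23), if $h_k$ was produced by the target $h_*(1\pm\kappa)$, then
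$$\frac{L_k-L_{k-1}}{\ln(Q_k/Q_{k-1})}=p\,\big(1\mp\kappa+O(\kappa^2)\big),\tag{25}$$
with an absolute implied constant. So there is an absolute $p_0$ such that, for $p\ge p_0$, the larger target makes $D$ decrease and the smaller one makes it increase. The increments are bounded in modulus by some $H$.

At step $k$, which determines $h_{k+1}$, take the larger target if $D_{k-1}\ge0$ and the smaller one otherwise. If $D_k>H$, then $D_{k-1}>0$ and so $D_{k+1}<D_k$. The case $D_k<-H$ is symmetric. Thus $D_k$ is bounded. The ratios $Q_k/Q_{k-1}$ are bounded too, so (22) gives the first inequality in (1).

For the second inequality, take $s$ uniform in $[0,Q_k)$ and reveal its digits in the order $d_k,\dots,d_1$. Given $d_k,\dots,d_{i+1}$, the remainder is uniform on the long or the short interval of level $i$. By bounded distortion, the conditional mean of $\ln b_k(s)$ is $Z_i+\ell_i+O(1)$. Here $Z_i$ is the logarithm of the stretch of $\Psi_{i+1,d_{i+1}}\circ\dots\circ\Psi_{k,d_k}$ at the origin with slope zero.

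The differences $Z_{i-1}-Z_i$ and $\ell_i-\ell_{i-1}$ are bounded. So these conditional means form a martingale with bounded increments. By the Azuma–Hoeffding inequality, $|\ln b_k(s)-\ell_k|>\epsilon k$ has probability at most $2e^{-c\epsilon^2k}$. Apply this to both $s$ and $s+t$ in (21). Since $k\asymp\ln t$, the second inequality in (1) follows.

On $\mathcal G$, consider the fraction of times $t\in[2^j,2^{j+1})$ with $|p(z,t)-p|>\epsilon$. By (1) its expectations are summable in $j$, so it tends to zero almost everywhere. By (18), $p(z,t)$ is bounded. Hence its time average tends to $p$ almost everywhere.

**Proof of b).** Define $h_*$ by $p_*(h_*)=1/(2\theta)$, that is, $\theta\pi^2/h_*=2\ln(1/h_*)$. Define $\kappa$ and the two targets as before. By (11), (23) and (24),
$$\frac{M_k-M_{k-1}}{\ln(Q_k/Q_{k-1})}=1\mp\kappa+O(\kappa^2\ln(1/\kappa)),$$
with an absolute implied constant. So there is an absolute $q_0$ such that, for $q\ge q_0$, the same rule keeps $M_k-\ln Q_k$ bounded.

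For each $s$, the sum of $b_k(s+\tau)^\theta$ over $Q_{k-1}<\tau\le Q_k$ is at most $Q_k\mu_k$. It contains $Q_{k-1}$ consecutive terms, so by (17) it is at least $cQ_{k-1}\mu_{k-1}$, which is comparable to $Q_k\mu_k$. Thus (21) gives
$$\sum_{Q_{k-1}<\tau\le Q_k}\langle\xi(\tau)^\theta\rangle\asymp Q_ke^{M_k}\asymp Q_k^2.$$
The ratios $Q_k/Q_{k-1}$ are bounded and exceed 2. Hence $\sum_{\tau\le t}\langle\xi(\tau)^\theta\rangle\asymp t^2$ for $t\le Q_m$, which proves (2).

By Jensen's inequality, the mean of $\xi^{\theta'}$ over $\nu$ and time is at least $ct^{\theta'/\theta}$ if $\theta'>\theta$, and at most $Ct^{\theta'/\theta}$ if $0<\theta'<\theta$. So the index is unique.

In both a) and b) the $h_k$ are bounded below, so subsection 3.1 gives the assertions on Lyapunov exponents. Every step offers at least two values of $n_k$. This gives uncountably many rotation numbers, and hence uncountably many circles.

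**Proof of c).** On the hierarchy of b), equation (25) holds with $p=1/(2\theta)$ for all large $k$. Summing it and using (22) gives
$$\langle\ln\xi(t)\rangle=\frac{1+O(\kappa)}{2\theta}\ln t+O(1),$$
where the constant in $O(\kappa)$ is absolute. Since $\ln(1/h_*)$ is comparable to $|\ln\theta|$, (3) follows for $t\ge t_1$.

**Proof of d).** After finitely many steps we can use the targets $k^{1-\gamma}$, so that $h_k\asymp k^{1-\gamma}$. By (23), $L_k\asymp k^\gamma$ and $\ln Q_k\asymp k\ln k$. The error in (22) is $O(k^{\gamma-1})$. Hence on $\mathcal G$, for large $t$,
$$\langle\ln\xi(t)\rangle\asymp(\ln t/\ln\ln t)^\gamma.$$
This completes the proof of the theorem. ∎

The factor 2 in (3) can be read from (17) and (18). One level amplifies a deviation by about $e^{nh}$ when the orbit starts and ends far from the saddle of that level. For typical positions the mean logarithm of the amplification is only $nh/2$. The APLE measures the typical value, whereas the mean q-entropy is dominated by the largest values.

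## 4. Conclusions

We analysed the variational equations of the standard map in nested separatrix layers, for every sufficiently small $K$. The findings are as follows.

1) Deviation vectors can grow as a true power of time. Every sufficiently large exponent occurs in one and the same map, and the law persists up to the Lyapunov time of the layer.

2) Metastable states with linear production of q-entropy exist for every $q$ close to 1, and they last arbitrarily long. The index therefore depends on the layer and is not determined by $K$.

3) The mean APLE does not give the entropic index through $q=1-1/p$. In the layers of part b), the product $(1-q)\langle p\rangle$ tends to $1/2$ as $q\to1$.

4) A divergent mean APLE does not imply a positive Lyapunov exponent.

5) The results have limits. Linearity in (2) holds after averaging in time and up to constant factors. The constants $K_0$, $p_0$ and $q_0$ have not been computed, and nothing is asserted about the small indices measured in [6–8]. The layers are very thin, which is consistent with the value $q=0$ reported in [10], and we do not show that their chaotic orbits fill a positive area.
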